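\documentclass[12pt]{article}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Statement}{Statement}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\def\RS{\mathfrak R}
\def\TRS{\widetilde{\mathfrak R}_{[k]}}
\def\CC{\mathbb C}
\def\HC{\widehat{\mathbb C}}
\def\zz{\mathbf z}
\def\ff{\mathbf f}
\def\tu{\widetilde u}
\def\ddc{\operatorname{dd^c}}
\def\mcap{\operatorname{cap}}
\def\RE{\operatorname{Re}}

\begin{document}

\title{\bf A short proof of the weak asymptotics of the polynomial
Hermite--Pad\'e $m$-system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Komlov found the limit zero distribution and the ratio asymptotics of the
$k$th polynomials of the Hermite--Pad\'e $m$-system for functions meromorphic
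on an $(m+1)$-sheeted compact Riemann surface, provided that the surface of
$k$-element subsets of the fibres is connected. We give a short proof of both
of his main theorems, with the same hypotheses and conclusions, including the
uniform bound for the number of spurious zeros and the rate of convergence in
capacity. The maximum principle and Montel's theorem replace potential theory
on compact Riemann surfaces, and a product over the fibre reduces the counting
of zeros to the counting of zeros of one rational function.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}
\label{s1}

Fix integers $1\le k\le m$ and germs $f_{1,\infty},\dots,f_{m,\infty}$
holomorphic at the point $\infty$ of the Riemann sphere $\HC$. The letters
$I$, $J$ will stand for increasing $k$-tuples of elements of $\{0,\dots,m\}$;
there are $\nu:=\binom{m+1}{k}$ such tuples. Following Komlov~\cite{Ko21}, we
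call polynomials $P_{n;I}$ the \emph{$k$th polynomials of the Hermite--Pad\'e
$m$-system} of order~$n$ if they are not all zero, have degree at most
$(m+1-k)n$, and satisfy
\begin{equation}
\label{def}
P_{n;j_1,\dots,j_k}+\sum_{s=1}^k(-1)^s
P_{n;0,j_1,\dots,j_{s-1},j_{s+1},\dots,j_k}\,f_{j_s,\infty}
=O(z^{-kn-1}),\quad z\to\infty,
\end{equation}
whenever $0<j_1<\dots<j_k\le m$. There are more unknown coefficients than
linear conditions, so solutions exist. We choose an arbitrary solution for
each~$n$. The case $k=1$ gives the Hermite--Pad\'e polynomials of type~II, and
the case $k=m$ includes, up to signs, those of type~I.

The germs considered here are algebraic. Let $\RS$ be a connected compact
Riemann surface and $\pi\colon\RS\to\HC$, $\zz\mapsto z$, a holomorphic map of
degree $m+1$ with set of critical values~$\Sigma$. Let $1,f_1,\dots,f_m$ be
meromorphic on $\RS$ and linearly independent over $\CC(z)$. Choose a point
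$\pmb\infty^{(0)}\in\pi^{-1}(\infty)$ which is neither a critical point of
$\pi$ nor a pole of any~$f_j$; the other points over $\infty$ may be critical.
We take $f_{j,\infty}:=f_j\circ\pi_0^{-1}$, where $\pi_0^{-1}$ is the local
inverse of $\pi$ sending $\infty$ to $\pmb\infty^{(0)}$. The $k$-element
subsets of the fibres $\pi^{-1}(z)$, $z\notin\Sigma$, form a $\nu$-sheeted
unbranched covering of $\HC\setminus\Sigma$. Its compactification is denoted
by~$\TRS$.

The study of Hermite--Pad\'e polynomials in this setting was begun by
Nuttall~\cite{Nu81,Nu84}. Komlov, Palvelev, Suetin and Chirka~\cite{KPSC} gave
a complete treatment of type~I, and Komlov~\cite{Ko21} treated every $k$ for
which $\TRS$ is connected. His theorems are stated in~\S\,\ref{s2}, and we know
of no other proof of them. In~\cite{Ko21} a remainder function on $\TRS$ is
recovered from its divisor by means of bipolar Green functions. The argument
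then uses the uniform estimates for these functions and the piecewise analytic
structure of the Nuttall partition, both taken from~\cite{KPSC}, together with
systems of contours depending on~$n$ and a continuity theorem for potentials.

The proof in the present paper needs none of these tools. We regard the
polynomials as the coordinates of one $k$-vector and expand it into $\nu$ terms,
one for each $k$-element subset of the fibre. There are then three steps.
\begin{enumerate}
\item By the maximum principle, the suitably weighted terms attain their
largest size on a compact set independent of~$n$.
\item By Montel's theorem, they therefore have nonzero limits along
subsequences.
\item The product of the limits over a fibre is the modulus of a rational
function of bounded degree. This turns the upper bound for the terms into a
lower bound for each of them.
\end{enumerate}
Both theorems follow quickly from this lower bound. No result of~\cite{Ko21}
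or~\cite{KPSC} is used.

Several of the ideas are borrowed. Expanding over the sheets and isolating a
dominant term is Nuttall's method. The surface $\TRS$, the function $\tu$ and,
in different notation, the expansion~\eqref{exp} below are
Komlov's~\cite{Ko21}. Suetin~\cite{Su22,Su21}, following ideas of Stahl, applied
the maximum principle to weighted remainder functions for Pad\'e polynomials of
a generic class of algebraic functions and for type~I polynomials of a special
class. Compactness arguments for multivalued functions with single-valued
modulus are familiar from Widom's work~\cite{Wi69}, and bounding a quantity
from below through the product of its conjugates is Liouville's classical
device. Our contribution is to combine these into a direct proof.

The theorems are stated in \S\,\ref{s2}. Step~1 is carried out in
\S\,\ref{s3}, and steps~2 and~3 in \S\,\ref{s4.1}. We deduce
Theorem~\ref{t1} in \S\,\ref{s4.2} and Theorem~\ref{t2} in \S\,\ref{s4.3}.
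Section~\ref{s5} comments on the connectedness hypothesis.

\section{Statements of the main results}
\label{s2}

The Nuttall partition is defined by a harmonic function $u$ on
$\RS\setminus\pi^{-1}(\infty)$ such that
\begin{equation}
\label{u}
\begin{aligned}
u(\zz)&=-m\log|z|+O(1),&&\zz\to\pmb\infty^{(0)},\\
u(\zz)&=\log|z|+O(1),&&\zz\to\pi^{-1}(\infty)\setminus\{\pmb\infty^{(0)}\}.
\end{aligned}
\end{equation}
This is the real part of an abelian integral of the third kind with purely
imaginary periods, and it is unique up to an additive constant. For $z\in\CC$,
list the points of the fibre, with multiplicities, as
$\zz^{(0)},\dots,\zz^{(m)}$ in such a way that the numbers
$u_j(z):=u(\zz^{(j)})$ are nondecreasing. Ties are broken arbitrarily. Put
\[
U:=u_0+\dots+u_{k-1},\qquad \gamma:=u_k-u_{k-1}.
\]
As an unordered collection the fibre depends continuously on~$z$, so the $u_j$
are continuous in~$\CC$. The terms $O(1)$ in~\eqref{u} are bounded harmonic
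functions and therefore have limits. Thus $\gamma$ extends to a continuous map
$\HC\to[0,+\infty]$, and the set
\[
F_k:=\{z\in\HC:\gamma(z)=0\}
\]
is compact.

Let $\ff:=(1,f_1,\dots,f_m)$, and let $A(z)$ be the matrix with rows
$\ff(\zz^{(0)}),\dots,\ff(\zz^{(m)})$. Denote by $M_I(z)$ its minor in the rows
$0,\dots,k-1$ and the columns~$I$. For $z\notin F_k$ the ratios $M_J/M_I$ do
not depend on how ties are broken.

Let $\sigma$ be the spherical area measure on $\HC$ of total mass~$1$. We fix
the additive constant in $u$ by the condition $\int U\,d\sigma=0$. If
$P_{n;I}\not\equiv0$, then $P^*_{n;I}$ is its positive multiple with
$\int\log|P^*_{n;I}|\,d\sigma=0$. The symbol $\ddc$ means the Laplacian on
$\HC$ in the sense of distributions, and $\mcap$ is the logarithmic capacity.
Zeros are counted with multiplicities. The following are Theorems~1 and~2
of~\cite{Ko21}.

\begin{theorem}
\label{t1}
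Let $\TRS$ be connected. Then the following hold for every~$I$.

$1)$ There is a number $L$ such that, for each neighbourhood $V$ of $F_k$ and
all $n>N(V)$, the polynomial $P_{n;I}$ has at most $L$ zeros outside~$V$.

$2)$ $\frac1n\log|P^*_{n;I}|\to-U$ in $L^p(\HC,d\sigma)$ for every
$p\in[1,\infty)$.

$3)$ $\frac1n\ddc\log|P_{n;I}|\to-\ddc U$ in the weak$^*$ topology of
$C(\HC)^*$.
\end{theorem}

\begin{theorem}
\label{t2}
Let $\TRS$ be connected and let $K\subset\CC\setminus F_k$ be compact. Then,
for all $I$ and $J$, the ratio $P_{n;J}/P_{n;I}$ converges to $M_J/M_I$ in
capacity on~$K$. Moreover, for every $\varepsilon>0$,
\[
\mcap\biggl\{z\in K:\biggl|\frac{P_{n;J}(z)}{P_{n;I}(z)}
-\frac{M_J(z)}{M_I(z)}\biggr|^{1/n}e^{u_k(z)-u_{k-1}(z)}\ge1+\varepsilon
\biggr\}\to0,\quad n\to\infty.
\]
\end{theorem}

In Theorem~\ref{t2}, points where a ratio is infinite or undefined are included
in the exceptional sets.

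\section{The Riemann surface $\TRS$ and the expansion of the $k$th polynomials}
\label{s3}

The field of meromorphic functions on $\RS$ has degree $m+1$ over $\CC(z)$
(see \cite[\S\,8]{Fo81}), and $(\det A)^2$ is the discriminant of its basis
$1,f_1,\dots,f_m$. Hence $(\det A)^2$ is a nonzero rational function. Let $E$
be the finite set consisting of its zeros, the projections of the poles of
the~$f_j$, the points of $\Sigma$, and~$\infty$. Put $\Omega:=\HC\setminus E$.

We work only on the part $X$ of $\TRS$ that lies over~$\Omega$. A point of $X$
is a $k$-element set $S\subset\pi^{-1}(z)$ with $z\in\Omega$. We write
$S\mapsto z$ and regard functions of $z$ as functions on~$X$. The function
\[
\tu(S):=\sum_{\zz\in S}u(\zz)
\]
is harmonic on~$X$. For $z\in\Omega\setminus F_k$ put
$S_0(z):=\{\zz^{(0)},\dots,\zz^{(k-1)}\}$. Since $u_{k-1}(z)<u_k(z)$, this is a
continuous section of the covering~$X$, and
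\begin{equation}
\label{gap}
\tu(S_0(z))=U(z),\qquad
\tu(S)\ge U(z)+\gamma(z)\quad\text{for every other }S\mapsto z.
\end{equation}

\begin{Lemma}
\label{l1}
The sum $\varkappa:=\sum_{S\mapsto z}\tu(S)$ does not depend on $z\in\Omega$,
and $\sigma(F_k)=0$.
\end{Lemma}

\begin{proof}
The sum is harmonic in $\Omega$ and equals $\binom{m}{k-1}(u_0+\dots+u_m)$.
By~\eqref{u} it is bounded, so it extends harmonically to $\HC$ and is constant.

Take two different branches $\zz'$, $\zz''$ of $\pi^{-1}$ in a disc in
$\Omega$. As $\RS$ is connected, they can be continued along a path in $\Omega$
to a neighbourhood of $\infty$ so that $\zz'$ becomes $\pi_0^{-1}$. There
$u(\zz')<u(\zz'')$ by~\eqref{u}. So the harmonic function $u(\zz')-u(\zz'')$ is
not identically zero in the disc, and its zero set has area zero. Countably
many such zero sets cover $F_k\cap\Omega$.
\end{proof}

For $a\in\CC$ put $t_a:=z-a$, and put $t_\infty:=1/z$. Choose $r\in(0,1)$ so
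that the discs $\{|t_a|\le r\}$, $a\in E$, are disjoint, and define
\[
\rho(z):=\min\Bigl\{r,\ \min_{a\in E}|t_a(z)|\Bigr\}.
\]
Thus $\rho=|t_a|$ in each of these discs, and the part $X_0$ of $X$ where
$\rho=r$ is compact.

Let $e_0,\dots,e_m$ be the standard basis of $\CC^{m+1}$. In
$\bigwedge^k\CC^{m+1}$ we use the basis
$e_I:=e_{i_1}\wedge\dots\wedge e_{i_k}$, and $\|\cdot\|$ is the largest modulus
of a coordinate. For $S\in X$ put $\ff_S:=\bigwedge_{\zz\in S}\ff(\zz)$, which
is defined up to sign. The coordinates of $\ff_{S_0(z)}$ are the minors
$M_I(z)$, up to a common sign.

For $z\in\Omega$ the vectors $\ff(\zz)$, $\zz\in\pi^{-1}(z)$, form a basis of
$\CC^{m+1}$, so the $\ff_S$, $S\mapsto z$, form a basis of
$\bigwedge^k\CC^{m+1}$. The expansion of a $k$-vector $\xi$ in this basis is
given by Cramer's rule:
\begin{equation}
\label{cramer}
\xi=\sum_{S\mapsto z}\xi_S,\qquad
\xi_S=\frac{\xi\wedge\ff_{S'}}{\ff_S\wedge\ff_{S'}}\,\ff_S,\qquad
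S':=\pi^{-1}(z)\setminus S.
\end{equation}
Here $\bigwedge^{m+1}\CC^{m+1}$ is identified with $\CC$, so the denominator is
$\pm\det A(z)$. The sign ambiguities cancel in~\eqref{cramer}. Over $\Omega$,
the functions $f_j$ and $1/\det A$ are bounded by a power of $1/\rho$, because
$f_j$ and $(\det A)^{-2}$ are meromorphic on compact surfaces and have poles
only over~$E$. Since $\rho\le r<1$, constants can be absorbed into this power.
Hence there is an integer $d\ge1$ such that
\begin{equation}
\label{d}
\|\xi_S\|\le\rho^{1-d}\|\xi\|\qquad\text{for all $\xi$ and all }S\in X.
\end{equation}

Now put $P_n:=\sum_IP_{n;I}\,e_I$ and $T_n(S):=(P_n(z))_S$. The vector function
$T_n$ is single-valued and holomorphic on~$X$, and its coordinates $T_{n;I}$
satisfy
\begin{equation}
\label{exp}
P_{n;I}(z)=\sum_{S\mapsto z}T_{n;I}(S).
\end{equation}

\begin{Proposition}
\label{p1}
After multiplying $P_n$ by a positive constant, we have
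\begin{equation}
\label{upper}
\|T_n\|\,e^{n\tu}\le\rho^{-d}\quad\text{on }X,
\end{equation}
with equality at some point of $X_0$.
\end{Proposition}

\begin{proof}
We first show that, for each fixed $n$,
\begin{equation}
\label{growth}
\|T_n\|\,e^{n\tu}=O(\rho^{1-d})\quad\text{on }X.
\end{equation}
For bounded $z$ this follows from~\eqref{d}, since $P_n$ and $\tu$ are bounded.
Let $|z|$ be large. If $\pi_0^{-1}(z)\in S$, then
$\tu(S)=-(m+1-k)\log|z|+O(1)$, and \eqref{growth} follows from~\eqref{d} and
the bound on the degrees.

If $\pi_0^{-1}(z)\notin S$, then $\tu(S)=k\log|z|+O(1)$. Put
\[
Q_n:=\sum_{0<i_2<\dots<i_k\le m}P_{n;0,i_2,\dots,i_k}\,
e_{i_2}\wedge\dots\wedge e_{i_k},\qquad
D_n:=P_n-\ff(\pi_0^{-1}(z))\wedge Q_n
\]
(for $k=1$, $Q_n=P_{n;0}$). The coordinates of $D_n$ whose index contains $0$
vanish, and the others are exactly the left-hand sides of~\eqref{def}. So
$\|D_n\|=O(|z|^{-kn-1})$. Since $\pi_0^{-1}(z)\in S'$, we have
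$P_n\wedge\ff_{S'}=D_n\wedge\ff_{S'}$, that is, $T_n(S)=(D_n(z))_S$. Now
\eqref{growth} again follows from~\eqref{d}.

Consider the continuous function
\[
\Theta_n(z):=\rho(z)^d\max_{S\mapsto z}\|T_n(S)\|\,e^{n\tu(S)},
\qquad z\in\Omega.
\]
By~\eqref{growth} it tends to zero at the points of~$E$. In each punctured disc
$\{0<|t_a|<r\}$, $a\in E$, it is locally the maximum of finitely many moduli of
holomorphic functions, and so it is subharmonic. By the maximum principle,
$\Theta_n$ attains its supremum over $\Omega$ on the set $\{\rho=r\}$. This
supremum is positive because $P_n\not\equiv0$, and we divide $P_n$ by it.
\end{proof}

Multiplying $P_n$ by a constant does not affect Theorems~\ref{t1}
and~\ref{t2}, so from now on we use the normalization of
Proposition~\ref{p1}. By \eqref{gap}, \eqref{exp} and~\eqref{upper},
\begin{equation}
\label{dom}
\bigl|P_{n;I}-T_{n;I}\circ S_0\bigr|\,e^{nU}\le\nu\rho^{-d}e^{-n\gamma}
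\quad\text{in }\Omega\setminus F_k.
\end{equation}

\section{Proofs of Theorems~\ref{t1} and~\ref{t2}}
\label{s4}

\subsection{Auxiliary results}
\label{s4.1}

We now assume that $\TRS$ is connected. Then $X$, which is obtained from it by
removing finitely many points, is also connected.

\begin{Statement}
\label{st1}
Every infinite set of indices $n$ contains an infinite subset $\Lambda$ with
the following property. For each $I$, the functions $|T_{n;I}|e^{n\tu}$,
$n\in\Lambda$, converge locally uniformly on $X$ to a function $h_I$, and
\begin{equation}
\label{lower}
h_I\ge\rho^{d\nu}|\Pi_I|\quad\text{on }X,
\end{equation}
where $\Pi_I\not\equiv0$ is a rational function of $z$ whose poles lie in $E$
and have order at most~$d\nu$.
\end{Statement}

\begin{proof}
On the universal covering of $X$ we have $\tu=\RE\varphi$ with $\varphi$
holomorphic, and $\ff_S$ becomes a single-valued holomorphic vector function
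without zeros. So there
\[
T_ne^{n\varphi}=\lambda_n\ff_S
\]
with scalar holomorphic functions~$\lambda_n$. They are locally uniformly
bounded by~\eqref{upper}. By Montel's theorem, a subsequence converges locally
uniformly to a holomorphic function~$\lambda$. The moduli $|\lambda_n|$ are
single-valued on $X$, so they converge locally uniformly on $X$, and in
particular uniformly on~$X_0$. By Proposition~\ref{p1},
$\max_{X_0}|\lambda|\,\|\ff_S\|=r^{-d}$. Hence $\lambda\not\equiv0$.

No coordinate of $\ff_S$ vanishes identically either, since the $\ff_S$ over a
single point $z$ span $\bigwedge^k\CC^{m+1}$. The limit $h_I$ of
$|T_{n;I}|e^{n\tu}$ is the modulus of the $I$th coordinate of $\lambda\ff_S$.
As $X$ is connected, the zeros of $h_I$ are isolated.

With $\varkappa$ from Lemma~\ref{l1}, put
\[
\Pi_{n;I}(z):=e^{n\varkappa}\prod_{S\mapsto z}T_{n;I}(S).
\]
These functions are holomorphic in $\Omega$, and
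$|\Pi_{n;I}|=\prod_{S\mapsto z}|T_{n;I}(S)|e^{n\tu(S)}\le\rho^{-d\nu}$. Along a
further subsequence $\Lambda$ they converge, for every $I$, to a function
$\Pi_I$ holomorphic in $\Omega$, with
\[
|\Pi_I(z)|=\prod_{S\mapsto z}h_I(S)\le\rho(z)^{-d\nu}.
\]
Therefore $\Pi_I$ is rational, its poles are as stated, and
$\Pi_I\not\equiv0$. Each of the $\nu$ factors is at most $\rho^{-d}$, so each
is at least $\rho^{d(\nu-1)}|\Pi_I|\ge\rho^{d\nu}|\Pi_I|$.
\end{proof}

Combining Statement~\ref{st1} with~\eqref{dom}, we obtain, for $n\in\Lambda$,
\begin{equation}
\label{key}
|P_{n;I}|\,e^{nU}\to h_I\circ S_0\ge\rho^{d\nu}|\Pi_I|
\quad\text{locally uniformly in }\Omega\setminus F_k.
\end{equation}
If one of the assertions of Theorems~\ref{t1} and~\ref{t2} failed, it would
fail along an infinite set of indices and along every infinite subset of that
set. \emph{It is therefore enough to prove each assertion for $n\in\Lambda$},
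with a number $L$ that does not depend on~$\Lambda$. For the same reason,
\eqref{key} shows that $P_{n;I}\not\equiv0$ for all large~$n$.

\subsection{Proof of Theorem~\ref{t1}}
\label{s4.2}

1) Put $L:=d\nu\cdot\#E$. For $a\in\HC$, let $\ell(a)$ be the order of $\Pi_I$
at $a$ (negative at a pole), increased by $d\nu$ if $a\in E$. Then
$\ell(a)\ge0$, and $\sum_a\ell(a)=L$ because the orders of a rational function
add up to zero. In a punctured neighbourhood of $a$ we have
$\rho^{d\nu}|\Pi_I|\ge c|t_a|^{\ell(a)}$ with some $c>0$.

We may take $V$ to be open. Suppose that $P_{n;I}$ has $L+1$ zeros outside $V$
for infinitely many $n\in\Lambda$. Passing to a subsequence, we may assume that
these zeros converge in $\HC\setminus V$. Then more than $\ell(a)$ of them tend
to some point $a\notin F_k$.

Take a small closed disc $B=\{|t_a|\le\eta\}$ that does not meet
$F_k\cup(E\setminus\{a\})$. By~\eqref{gap}, $U$ is harmonic in a neighbourhood
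of $B$ punctured at~$a$. If $a\ne\infty$, then $U$ is bounded near $a$, so
$U=\RE\psi$ with $\psi$ holomorphic on~$B$. In this case put
$G_n:=P_{n;I}e^{n\psi}$. If $a=\infty$, the same argument and \eqref{u} give
$U+(m+1-k)\log|z|=\RE\psi$, and we put
$G_n:=z^{-(m+1-k)n}P_{n;I}e^{n\psi}$. In both cases $G_n$ is holomorphic on
$B$, and $|G_n|=|P_{n;I}|e^{nU}$ in $B\setminus\{a\}$.

By~\eqref{key}, the $G_n$ are uniformly bounded on $\partial B$, and hence
on~$B$. A subsequence converges inside $B$ to a holomorphic function $G$, and
\eqref{key} gives $|G|\ge c|t_a|^{\ell(a)}$ near~$a$. So $G$ vanishes at $a$ to
order at most $\ell(a)$. But more than $\ell(a)$ zeros of $G_n$ tend to $a$,
which contradicts Hurwitz's theorem.

\medskip
2) Put $g_n:=\frac1n\log|P_{n;I}|$ and $c_n:=\int g_n\,d\sigma$, so that
$\frac1n\log|P^*_{n;I}|=g_n-c_n$. By~\eqref{key} and Lemma~\ref{l1},
$g_n\to-U$ almost everywhere for $n\in\Lambda$.

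Consider the chordal distance
\[
\chi(z,b):=\frac{|z-b|}{\sqrt{1+|z|^2}\sqrt{1+|b|^2}},\qquad
\chi(z,\infty):=\frac1{\sqrt{1+|z|^2}}.
\]
Rotations of the sphere preserve $\chi$ and~$\sigma$. Hence neither the mean
value of $\log\chi(\cdot,b)$ nor its $L^{2p}$-norm $C_p<\infty$ depends on
$b\in\HC$. Summing over the zeros $b$ of $P_{n;I}$, we have
\[
\log|P^*_{n;I}(z)|=\sum_b\bigl(\log\chi(z,b)-\log\chi(z,\infty)\bigr),
\]
because the two sides differ by a constant and both have mean zero. Thus
\[
\|g_n-c_n\|_{L^{2p}}\le2(m+1-k)C_p.
\]
The numbers $c_n$, $n\in\Lambda$, are bounded: otherwise $|g_n-c_n|\to\infty$
almost everywhere along a subsequence, contrary to Fatou's lemma. So the $g_n$
are bounded in $L^{2p}$ and converge almost everywhere to~$-U$. By Vitali's
convergence theorem, $g_n\to-U$ in~$L^p$. In particular,
$c_n\to-\int U\,d\sigma=0$, and hence $g_n-c_n\to-U$ in~$L^p$.

\medskip
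3) By part 2), the required convergence holds on smooth test functions. The
signed measures
\[
\frac1n\ddc\log|P_{n;I}|
=\frac{2\pi}n\Bigl(\sum_b\delta_b-\deg P_{n;I}\cdot\delta_\infty\Bigr)
\]
have total variation at most $4\pi(m+1-k)$, and smooth functions are dense in
$C(\HC)$. So $\ddc U$ is a signed measure and the convergence holds on all
continuous test functions.
\qed

\subsection{Proof of Theorem~\ref{t2}}
\label{s4.3}

Let $Z$ be the finite set of points of $\CC$ that belong to $E$ or are zeros
of~$\Pi_I$, and let $Z_\eta$ be its open Euclidean $\eta$-neighbourhood. On the
compact set $K\setminus Z_\eta\subset\Omega\setminus F_k$ the functions $\rho$,
$|\Pi_I|$ and $\gamma$ are bounded below by a positive constant. Put
\[
\alpha_n:=(T_{n;I}\circ S_0)\,e^{nU},\qquad
\beta_n:=(T_{n;J}\circ S_0)\,e^{nU}.
\]
By Statement~\ref{st1} and~\eqref{upper}, we have $|\alpha_n|\ge c>0$ and
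$|\beta_n|\le C$ on $K\setminus Z_\eta$ for large $n\in\Lambda$. Since
$T_n(S_0(z))$ is a multiple of $\ff_{S_0(z)}$, it follows that $M_I\ne0$ and
$\beta_n/\alpha_n=M_J/M_I$ there. Now \eqref{dom} gives, uniformly on
$K\setminus Z_\eta$,
\[
\frac{P_{n;J}}{P_{n;I}}
=\frac{\beta_n+O(e^{-n\gamma})}{\alpha_n+O(e^{-n\gamma})}
=\frac{M_J}{M_I}+O(e^{-n\gamma}).
\]
Hence, given $\varepsilon>0$, for all large $n\in\Lambda$ both inequalities
\[
\biggl|\frac{P_{n;J}}{P_{n;I}}-\frac{M_J}{M_I}\biggr|<\varepsilon,\qquad
\biggl|\frac{P_{n;J}}{P_{n;I}}-\frac{M_J}{M_I}\biggr|^{1/n}e^{\gamma}
<1+\varepsilon
\]
hold at every point of $K$ outside~$Z_\eta$. Capacity is continuous along
decreasing sequences of compact sets \cite[Theorem~5.1.3]{Ra95}, so
$\mcap\overline{Z_\eta}\to\mcap Z=0$ as $\eta\to0$. This proves both
assertions.
\qed

\begin{Remark}
It is noted in~\cite{Ko21} that germs with poles at $\infty$ can be admitted if
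the bound on the degrees is raised to $(m+1-k)n+M$ for a fixed~$M$. The proof
covers this case too. Replace $d$ by $d+M$ in Proposition~\ref{p1} and
thereafter. In part~1) of \S\,\ref{s4.2}, increase $\ell(\infty)$ and $L$ by
$M$, and multiply $G_n$ by $z^{-M}$ when $a=\infty$. In parts 2) and~3) it
matters only that $\frac1n\deg P_{n;I}$ is bounded.
\end{Remark}

\section{The connectedness condition}
\label{s5}

The connectedness of $\TRS$ was used only in Statement~\ref{st1}, to pass from
``$\lambda$ and the coordinates of $\ff_S$ are not identically zero'' to
``$h_I$ has isolated zeros''. Without it, $h_I$ might vanish on a whole
component of $X$, and we make no claim about that case.

The condition says that the monodromy group of $\pi$ acts transitively on the
$k$-element subsets of a fibre. It always holds for $k=1$ and $k=m$, so
Theorems~\ref{t1} and~\ref{t2} apply to the polynomials of types~I and~II with
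no restriction on~$\pi$. It holds for all $k$ if over each point of $\Sigma$
there is just one critical point and this point is simple. This criterion,
given in \cite[\S\,6]{Ko21}, also follows from the classical fact that a
transitive permutation group generated by transpositions is the full symmetric
group.

\end{document}
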